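\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cT{{\mathcal T}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bE{{\mathbb E}}
\newcommand\fe{{\mathfrak e}}
\newcommand\sT{{\mathsf T}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}

\begin{document}

\title{Quasi-static adiabatic limits and the Carnot cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the reversible transformations of thermodynamics from the dynamics of anharmonic oscillators perturbed by a local noise that conserves energy. A system of side $N$, initially in equilibrium, is driven by a tension or a field on any time scale much longer than $N^2$. If it is thermally isolated, it stays in equilibrium and its entropy is conserved. If a heat bath acts on its boundary, it follows the temperature of the bath, and the heat obeys the Clausius equality. Composing these transformations we obtain the Carnot cycle and its efficiency. The results hold in every dimension, and the transformations may cross critical points and first order phase transitions. For a chain with uniformly convex springs of bounded stiffness, random flips of the velocities are a sufficient noise. For the chain the threshold $N^2$ is optimal.
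\end{abstract}
\keywords{Quasi-static limits, adiabatic transformations, Carnot cycle, phase transitions}
\maketitle

\section{Introduction}

Classical thermodynamics rests on two kinds of reversible transformation. In an isothermal transformation a body exchanges heat with a reservoir through its boundary. In an adiabatic transformation it exchanges only work, and its temperature changes in such a way that the entropy stays constant. Carnot's cycle alternates the two, and both absolute temperature and entropy are defined from it. A derivation of thermodynamics from a microscopic dynamics should therefore produce both, for one and the same system.

De Masi and Olla \cite{DO} proposed to obtain reversible transformations as a single scaling limit. A system of size $N$ is driven over a time $N^{2+\alpha}$, $\alpha>0$, which is long compared with its diffusive relaxation time. They treated exclusion and zero range processes, and a chain of anharmonic oscillators with a thermostat on every particle. In that chain the temperature is imposed at each site, and the convergence of the energy, hence of the heat, was left as an assumption. Without bulk thermostats the temperature becomes an unknown, and one has to follow the energy of a nonlinear Hamiltonian system over times much longer than $N^2$.

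In this article we prove the quasi-static limit without bulk thermostats. We consider two systems: the anharmonic chain under tension, and a pinned anharmonic crystal of any dimension in an external field. Their Hamiltonian dynamics is perturbed by a local noise that acts on the velocities and conserves the energy. The models and the two main theorems are in Section \ref{sec:model}.

We consider first the thermally isolated system. Call $\la(t)$ the tension or the field, and $\cE(s,\la)$ the equilibrium energy per particle at entropy $s$. Theorem \ref{thm:ad} says that a system that starts in equilibrium with entropy $s$ stays in equilibrium, and that its energy per particle satisfies
\begin{equation}\label{eq:intro}
 e_N(t)\ \longrightarrow\ \cE(s,\la(t)).
\end{equation}
We then put one face of the system, a single particle in the case of the chain, in contact with a heat bath. Theorem \ref{thm:bath} says that the whole system stays in equilibrium at the temperature of the bath. In Section \ref{sec:thermo} we deduce the Clausius equality $\delta Q=T\,dS$, and we show that a Carnot cycle between temperatures $T_h>T_c$ has limiting efficiency $1-T_c/T_h$. We also show that the isolated chain is not reversible when it is driven on the time scale $N^2$.

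The two theorems assume nothing about the phase diagram. Examples are the lattice $\phi^4$ model, whose Gibbs state is not unique at low temperature \cite{FSS}, and potentials with wells of unequal depth and width, the usual mechanism for latent heat. This generality is the main difficulty. The relative entropy method \cite{Yau} expands the thermodynamic functions around the expected state, and here the force exerted by the system need not even be a continuous function of the state.

The proof has three steps. In Sections \ref{sec:entropy} and \ref{sec:gibbs} we use entropy production, as in \cite{GPV}, to show that at almost every time the system is in a Gibbs state with a single, possibly random, temperature. This leaves open that a macroscopic amount of energy sits on a vanishing fraction of the sites. Next, conservation of phase space volume shows that the entropy of this Gibbs state is at least $s$. Finally we use the specific heat of the velocities. If the energy exceeds $\cE(s,\la)$ by at most $\delta$, then cooling the velocities alone brings the entropy back to $s$, leaves the force unchanged, and reduces the excess energy to $O(\delta^2)$. So the force is a supergradient of $\cE(s,\cdot)$ up to an error $O(\delta^2)$. This yields \eqref{eq:intro} with no smoothness of $\cE$, see Section \ref{sec:ad}. The heat bath is treated in Section \ref{sec:bath}.

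Reversible transformations were first obtained by slowing down the driving in the hydrodynamic equations \cite{BGJL,O,LO}; in \cite{O,LO} there is a thermostat on every particle. Direct limits for exclusion processes are studied further in \cite{DO2,DMOX}. The closest work is by Olla and Simon \cite{OS}, who derive adiabatic transformations for the harmonic chain with velocity flips. They leave open the nonlinear chain, the direct quasi-static limit, and a bath acting only at the boundary. Nonlinearity is essential for an engine: the entropy of the harmonic chain depends on the temperature alone, so its reversible adiabats and isotherms coincide. The diffusive limit for anharmonic chains is described as open in \cite{KOS}, and we do not use it. Euler equations are derived in \cite{OVY,BO} as long as the solution is smooth. They conserve entropy, but they describe waves on the time scale $N$ and require smooth thermodynamic functions. Diffusive limits in the presence of phase transitions are known for reversible Ginzburg--Landau dynamics at fixed temperature \cite{R}. Without noise, adiabatic invariance is classical for a fixed number of degrees of freedom under an ergodic hypothesis \cite{Ka}; for infinite quantum systems see \cite{JPT}. Our results do need the noise, and they concern equilibrium initial data.

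\section{Oscillators with conservative noise}\label{sec:model}

Let $\La_N=\{1,\dots,N\}^d$ and $n=N^d$. A configuration is $\omega=(\phi_x,p_x)_{x\in\La_N}\in\bR^{2n}$. For $\la\in\bR$ the Hamiltonian is
\begin{equation}\label{eq:H}
 \cH_\la=\sum_{x}\Big(\frac{p_x^2}2+V(\phi_x)-\la\phi_x\Big)+\sum_{\{x,y\}}J(\phi_x,\phi_y),
\end{equation}
where the last sum runs over the nearest neighbor bonds of $\La_N$. The functions $V,J$ are smooth and nonnegative, $J$ is symmetric, and
\begin{equation}\label{eq:V}
 \lim_{|a|\to\infty}\frac{|a|+|V'(a)|}{V(a)}=0,\qquad
 \lim_{|a|+|b|\to\infty}\frac{J(a,b)+|\nabla J(a,b)|}{V(a)+V(b)}=0 .
\end{equation}
The variables $\phi_x$ are related to the positions $q_x$ in one of two ways.
\begin{itemize}
\item In the \emph{chain}, $d=1$, $J=0$ and $\phi_x=q_x-q_{x-1}$, with $q_0=p_0=0$. Then $\la$ is a tension applied to the last particle. We have $\partial_{q_x}=\partial_{\phi_x}-\partial_{\phi_{x+1}}$ for $x<N$, and $\partial_{q_N}=\partial_{\phi_N}$.
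\item In the \emph{crystal}, $d\ge1$ and $\phi_x=q_x$. Then $\la$ is an external field.
\end{itemize}
The Liouville operator is
\[
 A_\la=\sum_x X_x,\qquad X_x=p_x\partial_{q_x}-(\partial_{q_x}\cH_\la)\,\partial_{p_x}.
\]

There are three kinds of random moves. A \emph{flip} at $x$ multiplies $p_x$ by a fair random sign. A \emph{collision} at the bond $\{x,y\}$ rotates $(p_x,p_y)$ by a uniform random angle. Both conserve $\cH_\la$. A \emph{bath move} at a site $x$ of the face $\{x_1=N\}$ replaces $p_x$ by a centered Gaussian variable of variance $T(t)$. Let $P_i$ be the Markov kernel of the move $i$. In macroscopic time $t\in[0,1]$ the generator is
\begin{equation}\label{eq:L}
 L_{N,t}=\theta_N\Big(A_{\la(t)}+\eps_N\sum_i(P_i-1)\Big),\qquad 0<\eps_N\le1,
\end{equation}
with $\la(t)$ and $T(t)>0$ of class $C^2$. The sum contains all the flips. It contains the bath moves if the system is \emph{in contact with the bath}, and not if it is \emph{isolated}. We assume one of the following.
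\begin{enumerate}[(A)]
\item The system is the chain or the crystal, all the collisions are present, and $\eps_N\theta_N/N^2\to\infty$.
\item The system is the chain, $0<\inf V''\le\sup V''<\infty$, there are no collisions, and $\eps_N\theta_N/N^2\to\infty$.
\item The system is the crystal, $V$ is a polynomial of degree at least four, $J(a,b)=\frac K2(a-b)^2$ with $K>0$, there are no collisions, and $\eps_N\theta_N/N^{5d+10}\to\infty$.
\end{enumerate}
The scaling of \cite{DO} is $\eps_N=1$, $\theta_N=N^{2+\alpha}$; the factor $\eps_N$ allows the noise to vanish in the limit. In (B) and (C) the noise moves no energy between particles. We have not tried to optimize the exponent in (C).

We write $\mu_t$ for the law at time $t$, $A=A_{\la(t)}$, and
\[
 e_N=\frac1n\cH_{\la(t)},\qquad m_N=\frac1n\sum_x\phi_x .
\]

We now recall the equilibrium thermodynamics. Throughout, $\beta=1/T$. Let
\[
 \nu_{T,\la}=Z_N^{-1}e^{-\beta\cH_\la}d\omega,\qquad \psi_N(\beta,\la)=n^{-1}\log Z_N .
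\]
Since $J\ge0$, cutting $\La_N$ into cubes of side $\ell$ and $o(n)$ single sites gives $\limsup_N\psi_N\le\psi_\ell$. Hence $\psi_N$ has a limit $\psi$. It is finite, as one sees by restricting the integral to $\phi_x\in[0,1]$. The convergence is locally uniform, because $\psi_N$ is convex in $(\beta,\beta\la)$. The free energy $\cF(T,\la)=-T\psi(\beta,\la)$ is the sum of $-\frac T2\log(2\pi T)$ and a concave function of $(T,\la)$. It follows that for every $s\in\bR$ the maximum in
\begin{equation}\label{eq:E}
 \cE(s,\la)=\max_{T>0}\,\{\cF(T,\la)+Ts\}
\end{equation}
is attained at a unique point $\cT(s,\la)$, which depends continuously on $(s,\la)$. These are the energy and the temperature at entropy $s$. The function $\cE(s,\cdot)$ is concave, hence locally Lipschitz.

We call $(T,\la)$ \emph{regular} if $S(T,\la)=-\partial_T\cF(T,\la)$ exists. Otherwise there is latent heat, and a whole interval of entropies has temperature $T$.

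\begin{defin}\label{def:eq}
A sequence of laws $\mu=\mu^N$ is in the equilibrium state $(s,\la)$ if the relative entropy $H(\mu\,|\,\nu_{\cT(s,\la),\la})$ is $o(n)$ and $\mu\big(|n^{-1}\cH_\la-\cE(s,\la)|\big)\to0$.
\end{defin}

We will often use the entropy inequality
\begin{equation}\label{eq:entin}
 \mu(F)\le H(\mu|\nu)+\log\nu(e^F).
\end{equation}
If $(T,\la)$ is regular and $H(\mu|\nu_{T,\la})=o(n)$, then $\mu$ is in the equilibrium state $(S(T,\la),\la)$. Indeed, put $e=-\partial_\beta\psi=\cE(S(T,\la),\la)$ and $F=\eta|\cH_\la-ne|$. Then
\[
 \eta\limsup_N\mu\big(|n^{-1}\cH_\la-e|\big)\le\max_\pm\{\psi(\beta\pm\eta,\la)-\psi(\beta,\la)\pm\eta e\}=o(\eta).
\]

\begin{thm}\label{thm:ad}
Let the system be isolated, and let $\mu_0$ be in the equilibrium state $(s,\la(0))$. Then $\mu_t$ is in the equilibrium state $(s,\la(t))$ for every $t$. More precisely,
\begin{gather}
 \lim_{N\to\infty}\bE\Big[\sup_{t\le1}\big|e_N(t)-\cE(s,\la(t))\big|\Big]=0,\label{eq:ad1}\\
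 \lim_{N\to\infty}\sup_{t\le1}\frac1n H\big(\mu_t\,\big|\,\nu_{\cT(s,\la(t)),\la(t)}\big)=0.\label{eq:ad2}
\end{gather}
\end{thm}

\begin{thm}\label{thm:bath}
Let the system be in contact with the bath, and suppose that $H(\mu_0|\nu_{T(0),\la(0)})=o(n)$. Then
\[
 \lim_{N\to\infty}\sup_{t\le1}\frac1n H\big(\mu_t\,\big|\,\nu_{T(t),\la(t)}\big)=0 .
\]
\end{thm}

The next two sections apply to both theorems.

\section{Entropy production}\label{sec:entropy}

For the isolated system let $T(t)$ be the constant $\cT(s,\la(0))$; it only serves to define a reference measure. In both cases put
\[
 \nu_t=\nu_{T(t),\la(t)}=e^{-w_t}d\omega,\qquad \mu_t=f_t\nu_t=\rho_t\,d\omega,\qquad H_N(t)=H(\mu_t|\nu_t).
\]
Every $P_i$ is reversible with respect to $\nu_t$. Define
\[
 D_i(t)=\frac12\iint\big(\sqrt{f_t(\omega')}-\sqrt{f_t(\omega)}\big)^2P_i(\omega,d\omega')\nu_t(d\omega),\qquad D=\sum_iD_i .
\]
We write $D_x$ for the flip at $x$ and $D_b$ for the collision at $b$. Time integrals are denoted by $\bar D_i=\int_0^1D_i\,dt$, $\bar D=\sum_i\bar D_i$ and $\bar\mu(F)=\int_0^1\mu_t(F_t)dt$. Constants $C$ do not depend on $N$ or $t$. Let
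\[
 \fe_x=1+\frac{p_x^2}2+V(\phi_x),\qquad \fe=\frac1n\sum_x\fe_x .
\]
By \eqref{eq:V} we have $\frac12\fe-C\le e_N\le C\fe$ and $|m_N|\le C\fe$.

\begin{prop}\label{prop:ent}
For all $t$,
\begin{equation}\label{eq:prod}
 H_N(t)+4\eps_N\theta_N\int_0^tD(u)\,du\le H_N(0)+\int_0^t\mu_u(\partial_uw_u)\,du .
\end{equation}
Moreover $H_N(t)\le Cn$, $\mu_t(\fe)\le C$, and
\begin{equation}\label{eq:D}
 \bar D\le\frac{Cn}{\eps_N\theta_N}=o\Big(\frac n{N^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Between jumps $\dot e_N=-\dot\la m_N$. So the flow $\Phi_t$ of $\theta_NA_{\la(t)}$ is global, and $\sup_t\mu_t(\fe)<\infty$ for fixed $N$. The flow preserves $d\omega$, and the total jump rate is finite. Hence, in $L^1(d\omega)$,
\[
 \partial_t(\rho_t\circ\Phi_t)=\eps_N\theta_N\Big(e^{-w_t}\sum_i(P_if_t-f_t)\Big)\circ\Phi_t .
\]
Also $\partial_t(w_t\circ\Phi_t)=(\partial_tw_t)\circ\Phi_t$, because $Aw_t=0$. Let $\varphi_M$ be the $C^1$ function that equals $f\log f$ on $[1/M,M]$ and is affine on either side. Then
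\[
 \frac d{dt}\nu_t(\varphi_M(f_t))=\eps_N\theta_N\sum_i\nu_t\big(\varphi_M'(f_t)(P_if_t-f_t)\big)+\nu_t\big(f^M_t\,\partial_tw_t\big),
\]
where $f^M=f\varphi_M'(f)-\varphi_M(f)=(f\vee M^{-1})\wedge M$. Integrate in time, symmetrize the first term on the right, and let $M\to\infty$. Fatou's lemma and $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ give \eqref{eq:prod}.

We have $|\partial_tw_t|\le Cn\fe$. By \eqref{eq:entin} with $F=\frac\beta2\cH_\la$, we also have $\mu_t(\fe)\le C(1+H_N(t)/n)$. Gronwall's lemma gives the remaining bounds.
\end{proof}

For the isolated system $\frac d{dt}\mu_t(w_t)=\mu_t(\partial_tw_t)$, so \eqref{eq:prod} reads
\begin{equation}\label{eq:gibbsent}
 \int\rho_t\log\rho_t\,d\omega+4\eps_N\theta_N\int_0^tD(u)\,du\le\int\rho_0\log\rho_0\,d\omega .
\end{equation}

Put $\Gamma_iF(\omega)=\int(F(\omega')-F(\omega))^2P_i(\omega,d\omega')$.

\begin{prop}
For bounded $F$,
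\begin{equation}\label{eq:CS}
 |\mu_t(P_iF-F)|\le\sqrt{2D_i(t)\,\mu_t(\Gamma_iF)} .
\end{equation}
If $F$ is odd in $p_x$, then
\begin{equation}\label{eq:odd}
 |\bar\mu(F)|\le2\sqrt{\bar D_x\,\bar\mu(F^2)} .
\end{equation}
If $F=F_t(\omega)$ is $C^1$ and $AF/\fe$ is bounded, then
\begin{equation}\label{eq:stat}
 |\bar\mu(AF)|\le\frac2{\theta_N}\big(\|F\|_\infty+\|\partial_tF\|_\infty\big)+\sum_i\int_0^1\sqrt{2D_i\,\mu_t(\Gamma_iF)}\,dt .
\end{equation}
\end{prop}

\begin{proof}
Let primes denote values at $\omega'$. By reversibility,
\[
 \mu_t(P_iF-F)=\frac12\iint(F'-F)(\sqrt f-\sqrt{f'})(\sqrt f+\sqrt{f'})\,P_i(\omega,d\omega')\nu_t(d\omega).
\]
The Schwarz inequality gives \eqref{eq:CS}. If $F$ is odd in $p_x$, the flip at $x$ has $P_iF=0$ and $\Gamma_iF=2F^2$, which gives \eqref{eq:odd} by truncation. Dynkin's formula and \eqref{eq:CS} give \eqref{eq:stat}.
\end{proof}

\section{Convergence to Gibbs states}\label{sec:gibbs}

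Extend $\omega$ periodically to $\bZ^d$, let $\tau_x$ be the shift, and define the empirical field
\[
 \pi^N=\frac1n\sum_{x\in\La_N}\delta_{\tau_x\omega}.
\]
Let $\Pi_N$ be the law of $(t,e_N,\pi^N)$ under $dt\,\mu_t(d\omega)$. The bound $\mu_t(\fe)\le C$ makes these laws tight. We fix a subsequence along which $\Pi_N\to\Pi$. Then $\Pi$-almost every $\pi$ is shift invariant, and $\int\pi(\fe_0)d\Pi\le C$.

Call a continuous function $F$ of the sites in a finite set $\Delta$ \emph{tame} if, for every $\eta>0$, $|F|\le C_\eta+\eta\sum_{x\in\Delta}\fe_x$. By \eqref{eq:V}, the functions $p_x$, $\phi_x$, $J$ and the forces are tame. Truncation shows that for tame $F$ the variables $\pi^N(F)$ are uniformly integrable and converge in law to $\pi(F)$, jointly with $(t,e_N,\pi^N)$. The $o(n)$ sites near the boundary contribute $o(1)$ to them in $L^1$. The energy density
\[
 h_\la=\frac{p_0^2}2+V(\phi_0)-\la\phi_0+\sum_{j=1}^dJ(\phi_0,\phi_{\mathbf e_j})
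\]
is not tame, but $h_\la^M=h_\la-(\fe_0-M)_+$ is. Here $\mathbf e_j$ are the unit vectors. In $L^1$ we have
\begin{equation}\label{eq:split}
 e_N=\pi^N(h^M_{\la(t)})+\pi^N\big((\fe_0-M)_+\big)+o(1).
\end{equation}

A \emph{Gibbs state at $(T,\la)$} is a shift invariant $\pi$ with $\pi(\fe_0)<\infty$ and the following two properties. The $p_x$ are independent centered Gaussians of variance $T$, independent of $\phi$. In every cube, the law of $\phi$ given its values outside has density proportional to $e^{-\beta\cH_\la}$, where we keep the terms of $\cH_\la$ that meet the cube (the DLR equations).

\begin{thm}\label{thm:gibbs}
For $\Pi$-almost every $(t,e,\pi)$ we have $\pi(h_{\la(t)})\le e$, and $\pi$ is a Gibbs state at $(T,\la(t))$ for some $T>0$. If the system is in contact with the bath, then $T=T(t)$.
\end{thm}

We prove this after four propositions. The first three identify $\pi$ as a mixture over temperatures. Their use of parity and of commutators goes back to the study of stationary states in \cite{FFL}. The fourth compares temperatures at macroscopic distance.

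Let $\cC$ be the set of smooth compactly supported functions of finitely many pairs $(\phi_x,p_x)$. On $\bZ^d$ the operators $X_x$, $A$, $P_i$ are defined by the same local formulas as in the bulk of $\La_N$. Countably many test functions suffice in each identity below, so the exceptional sets can be combined. We fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$.

\begin{prop}\label{prop:inv}
Almost every $\pi$ is invariant under orthogonal transformations of finitely many momenta, and satisfies $\pi(X_xG)=0$ for all $x$ and $G\in\cC$.
\end{prop}

\begin{proof}
We test against $\Psi=a(t)\Psi_0(\pi(G_1),\dots,\pi(G_k))$, with $a,\Psi_0$ smooth and $G_j\in\cC$. A single move changes $\Psi(t,\pi^N)$ by $O(1/n)$. Let $P$ be a flip or, in case (A), a collision. Apply \eqref{eq:CS} to $\Psi\,\tau_xG$ and to the translate of $P$ by $x$, and average over $x$. This gives
\[
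 \big|\bar\mu\big(\Psi\,\pi^N(PG-G)\big)\big|\le C\sqrt{\bar D/n}+o(1)\to0 .
\]
So $\pi$ is invariant under sign changes and, in case (A), under rotations of neighboring momenta.

Let $G\in\cC$ be odd in some momentum, so that $\pi(G)=0$ almost surely. For $F=\Psi\,\pi^N(G)$ we have $\Gamma_iF\le C/n^2$, and \eqref{eq:stat} gives $\bar\mu(AF)\to0$. Up to boundary terms,
\[
 AF=\Psi\,\pi^N(AG)+a\,\pi^N(G)\sum_j\partial_j\Psi_0\;\pi^N(AG_j).
\]
The functions $AG$, $AG_j$ are tame, and the second term vanishes in the limit. Hence $\pi(AG)=0$ almost surely.

For general $G\in\cC$, let $G^\circ$ be its component that is odd in $p_x$ and even in the other momenta. The operator $X_y$ changes the parity in $p_y$ and no other. Therefore $\pi(X_xG)=\pi(X_xG^\circ)=\pi(AG^\circ)=0$.

It remains to obtain rotations in cases (B) and (C). For neighbors $x,y$,
\begin{equation}\label{eq:bracket}
 [X_x,X_y]=-(\partial_{q_x}\partial_{q_y}\cH_\la)\,R_{xy},\qquad R_{xy}=p_x\partial_{p_y}-p_y\partial_{p_x}.
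\end{equation}
The coefficient $-\partial_{q_x}\partial_{q_y}\cH_\la$ is $V''(\phi_{x\vee y})$ or $K$, so it is positive and independent of $p$. If the sites of $G\in\cC$ include $x,y$ and their neighbors, then $X_xG,X_yG\in\cC$. Applying \eqref{eq:bracket} to $G$ divided by the coefficient gives $\pi(R_{xy}G)=0$. Sign changes and rotations of neighbors generate the orthogonal group of any cube.
\end{proof}

The next proposition says that the tension applied at the end of the chain is transmitted to the bulk.

\begin{prop}\label{prop:mech}
For the chain, almost surely $\frac1k\sum_{x=1}^kV'(\phi_x)\to\la(t)$ in $L^1(\pi)$ as $k\to\infty$.
\end{prop}

\begin{proof}
Let $g\in C_c^\infty$ be a function of $\phi_{-k},\dots,\phi_{-1}$, let $a(t)$ be smooth, and fix $M$. Put
\[
 c_y=\frac1N\sum_{k<x\le y}\tau_xg,\qquad F=a(t)\,\chi(e_N/M)\sum_yc_yp_y .
\]
Since $Ae_N=0$ and $A\sum_{y\ge x}p_y=\la-V'(\phi_x)$,
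\begin{equation}\label{eq:mech}
 AF=a\,\chi(e_N/M)\Big[\frac1N\sum_{x>k}\big(\la-V'(\phi_x)\big)\tau_xg+\sum_yp_yAc_y\Big].
\end{equation}
The function $Ac_y$ involves only the momenta $p_z$ with $z<y$, and it is bounded by $\frac CN\sum_z|p_z|$, hence by $C$ on the support of the cutoff. By \eqref{eq:odd} and \eqref{eq:D}, the last sum contributes at most $C\sqrt{N\bar D}\to0$ to $\bar\mu(AF)$.

Now apply \eqref{eq:stat}. We have $|F|+|\partial_tF|\le CN$. For a flip or a collision, $\Gamma_iF$ is at most $C$ times the sum of $p_y^2$ over the sites of the move. These moves contribute at most $C\sqrt{N\bar D}$. The bath move $p_N\to p_N'$ changes $F$ by at most $C\min(1+p_N^2+p_N'^2,N)$. So for this move $\Gamma_iF\le CN(1+v)$, with $v=p_N^2\wedge N$. Since $P_iv\le T$ and $\Gamma_iv\le N(v+T)$, \eqref{eq:CS} gives $\mu_t(v)\le C(1+ND(t))$. The bath therefore contributes at most $C(\sqrt{N\bar D}+N\bar D)$. Thus $\bar\mu(AF)\to0$.

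Let $\bar\pi$ be the law of $(t,\omega)$ when $(t,e,\pi)$ has law $\Pi$ and $\omega$ has law $\pi$. Letting $N\to\infty$ and then $M\to\infty$ in \eqref{eq:mech}, we get
\[
 \bar\pi\big(V'(\phi_0)-\la(t)\,\big|\,t,(\phi_x)_{x<0}\big)=0 .
\]
Let $Y$ be the ergodic average of $V'(\phi_x)-\la(t)$. It can be computed from $t$ and the sites $x<0$. Hence $\bar\pi(|Y|)=\bar\pi\big((V'(\phi_0)-\la(t))\operatorname{sgn}Y\big)=0$. The ergodic theorem for $\pi$ concludes the proof.
\end{proof}

\begin{prop}\label{prop:mix}
For almost every $(t,e,\pi)$ there is a random variable $\sT>0$ under $\pi$ such that, given $\sT$, the $p_x$ are independent centered Gaussians of variance $\sT$, independent of $\phi$, and $\phi$ satisfies the DLR equations at $(\sT,\la(t))$.
\end{prop}

\begin{proof}
We use Schoenberg's theorem in the form of \cite{Ki}: if the law of a real sequence is invariant under orthogonal transformations of finitely many terms, then the empirical mean of the squares converges to some $\sT$, and given $\sT$ the terms are independent centered Gaussians of variance $\sT$. Apply it to the momenta, conditionally on $\phi$. By \eqref{eq:entin} with $F=\log(1/\eta)\sum_x\mathbf 1_{|p_x|<\eta}$, we have $\int\pi(|p_0|<\eta)\,d\Pi\le C/\log(1/\eta)$. So $\sT>0$.

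Let $g(\phi)$ be smooth, local and bounded, with bounded gradient. Let $\Delta$ contain its sites, $x$ and the neighbors of $x$. Use $\pi(X_xG)=0$ with
\[
 G=G'\,p_x\,g\prod_{z\in\Delta}\chi(\phi_z/M)\chi(p_z/M),
\]
where $G'\in\cC$ depends on sites outside $\Delta$, and let $M\to\infty$. We find that $p_x^2\partial_{q_x}g-g\,\partial_{q_x}\cH_\la$ has mean zero given the variables outside $\Delta$. These variables determine $\sT$. So for every bounded function $\zeta$,
\[
 \pi\big(\zeta(\sT)\,[\sT\partial_{q_x}g-g\,\partial_{q_x}\cH_\la]\big)=0 .
\]
We claim that
\begin{equation}\label{eq:ibp}
 \pi\big(\zeta(\sT)\,[\sT\partial_{\phi_x}g-g\,\partial_{\phi_x}\cH_\la]\big)=0 .
\end{equation}
For the crystal this is the same identity. For the chain, the previous identity says that the left side of \eqref{eq:ibp} does not depend on $x$. For large $x$ it equals $\pi(\zeta(\sT)g\,(\la-V'(\phi_x)))$, whose Ces\`aro limit is zero by Proposition \ref{prop:mech}.

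By \eqref{eq:ibp}, given $\sT$, the law of $\phi$ multiplied by $e^{\cH_\la/\sT}$ (keeping the terms that meet a given cube) has vanishing distributional derivatives in the variables of the cube. This gives the DLR equations.
\end{proof}

To compare temperatures we use a thermometer. Fix $g\in C_c^\infty(\bR)$. Put $\xi_x=g(p_x)$ in cases (A) and (C), and $\xi_x=g(\phi_x)$ in case (B). Fix $a\in C^1[0,1]$. For a bond $b=\{z,z'\}$ and a site $x\notin b$, let
\[
 d_b=\big|\bar\mu\big(a\,(\xi_z-\xi_{z'})\big)\big|,\qquad d_b^x=\big|\bar\mu\big(\xi_x(\xi_z-\xi_{z'})\big)\big| .
\]
Let $\gamma_{xy}$ be the shortest path from $x$ to $y$ that changes the coordinates in the order $1,\dots,d$.

\begin{prop}\label{prop:two}
As $N\to\infty$,
\begin{equation}\label{eq:two}
 \frac Nn\sum_bd_b\to0,\qquad \frac1{n^2}\sum_{x,y}\ \sum_{b\in\gamma_{xy},\,x\notin b}d_b^x\to0 .
\end{equation}
\end{prop}

\begin{proof}
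We estimate $d_b^x$; for $d_b$, replace the factor $\xi_x$ by $a(t)$. A bond belongs to at most $CNn$ paths, so the second expression is at most $\frac{CN}n\sum_b\max_xd^x_b$.

\emph{Case (A).} The collision at $b$ averages $\xi_x(\xi_z-\xi_{z'})$ to zero. So $d_b^x\le C\bar D_b^{1/2}$ by \eqref{eq:CS}, and $\frac Nn\sum_b\bar D_b^{1/2}\le CN\sqrt{\bar D/n}\to0$.

\emph{Case (B).} Let $z'=z+1$. When its neighbors are frozen, particle $z$ oscillates, and half a period exchanges $\phi_z$ and $\phi_{z+1}$. We integrate $\xi_z-\xi_{z+1}$ along this orbit. Write $\phi_z=r+u$, $\phi_{z+1}=r-u$, $p=p_z$, and
\[
 U(r,u)=V(r+u)+V(r-u),\qquad B(r,u)=\frac{g(r+u)-g(r-u)}{\partial_uU(r,u)} .
\]
Then $X_z=p\,\partial_u-(\partial_uU)\partial_p$. For $|w|\le|p|$ define $v\ge|u|$ by
\[
 U(r,v)=U(r,u)+\tfrac12(p^2-w^2),\qquad\text{and put}\qquad G=-\int_0^pB(r,v)\,dw .
\]
Both $B$ and $U$ are smooth and even in $u$, and $\partial_u^2U>0$. So $B$ is a smooth function of $r$ and $U(r,u)-U(r,0)$, and $G$ is smooth. It is odd in $p$. Since $X_z$ conserves $r$ and $U+p^2/2$, it annihilates the integrand, and
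\[
 X_zG=B(r,u)\,\partial_uU=\xi_z-\xi_{z+1}.
\]
The bounds on $V''$ give $\partial_vU(r,v)\ge v/C$ and $v\ge\sqrt{p^2-w^2}/C$. Since $g$ is bounded and Lipschitz, $|B|+|\nabla B|\le C/v$ at $(r,v)$. Also
\[
 |\partial_uv|=\frac{|\partial_uU(r,u)|}{\partial_vU(r,v)}\le1,\qquad
 |\partial_rv|=\frac{|\partial_rU(r,|u|)-\partial_rU(r,v)|}{\partial_vU(r,v)}\le C .
\]
Therefore, uniformly in the energy,
\[
 |G|+|\partial_uG|+|\partial_rG|\le C\int_0^{|p|}\frac{dw}{\sqrt{p^2-w^2}}\le C .
\]
Now
\[
 A(\xi_xG)=\xi_x(\xi_z-\xi_{z+1})+\big[\xi_x(X_{z-1}+X_{z+1})G+G\,A\xi_x\big].
\]
The bracket is odd in $p_z$, because $A\xi_x=g'(\phi_x)(p_x-p_{x-1})$ and $x\ne z,z+1$. Its square has $\bar\mu$-mean at most $C(k_x+k_z)$, where $k_x=\sum_{|y-x|\le1}\bar\mu(\fe_y)$. The only move that changes $\xi_xG$ is the flip at $z$. By \eqref{eq:odd} and \eqref{eq:stat},
\[
 d_b^x\le C\theta_N^{-1}+C\sqrt{\bar D_z(k_x+k_z)} .
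\]
Since $\sum_xk_x\le CN$, we get $\frac1N\sum_x\sum_{b\not\ni x}d_b^x\le CN/\theta_N+C\sqrt{N\bar D}\to0$. In one dimension this bounds the second expression in \eqref{eq:two}.

\emph{Case (C).} The function $G=\int_0^{\pi/2}g(p_z\cos\alpha+p_{z'}\sin\alpha)\,d\alpha$ is bounded with bounded derivatives, and $R_{zz'}G=\xi_z-\xi_{z'}$. By \eqref{eq:bracket},
\[
 K\xi_x(\xi_z-\xi_{z'})=X_zX_{z'}(\xi_xG)-X_{z'}X_z(\xi_xG).
\]
Let $\chi_N=\chi(e_N/N^2)$ and $M=N^{d+2}$. Then $\bar\mu(1-\chi_N)\le CN^{-2}$. On the support of $\chi_N$ the momenta, the forces and the derivatives of the forces are at most $CM$. Let $F=X_{z'}(\xi_xG)$, and let $F^\circ$ be its component that is odd in $p_z$ and even in the other momenta. On this support $|F^\circ|\le CM$, and $X_zF-AF^\circ$ is a sum of a bounded number of terms, each odd in some momentum and at most $CM^2$. We apply \eqref{eq:odd} to these terms multiplied by $\chi_N$, and \eqref{eq:stat} to $\chi_NF^\circ$. Doing the same with $z,z'$ exchanged gives
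\[
 d_b^x\le CN^{-2}+CM^2\big(\bar D^{1/2}+\theta_N^{-1}\big).
\]
This is $o(1/N)$, because $N^2M^4\bar D\le CN^{5d+10}/(\eps_N\theta_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gibbs}]
The inequality $\pi(h_{\la(t)})\le e$ follows from \eqref{eq:split} by letting $N\to\infty$ and then $M\to\infty$. It remains to identify the variable $\sT$ of Proposition \ref{prop:mix}. Given $\sT$, the variables read by the thermometers are independent, with density proportional to $e^{-W/\sT}$. Here $W(p)=p^2/2$ in cases (A) and (C), and $W(\phi)=V(\phi)-\la(t)\phi$ in case (B).

Consider the isolated system. In $n^{-2}\sum_{x,y}\bar\mu(\xi_x\xi_y)$ we may discard the pairs with $x_1=y_1$. By \eqref{eq:two} we may then replace $y$ by the second site of $\gamma_{xy}$. Every bond in the direction $\mathbf e_1$ is the first bond of exactly $n$ paths. Hence
\[
 0=\int\big[\pi(\xi_0\xi_{\mathbf e_1})-\pi(\xi_0)^2\big]d\Pi=\int\operatorname{Var}_\pi\big(\pi(\xi_0\,|\,\sT)\big)d\Pi .
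\]
This holds for every $g$, so $\sT$ is constant under almost every $\pi$.

Consider the system in contact with the bath. By the first limit in \eqref{eq:two}, $\bar\mu(a\,\pi^N(\xi_0))$ differs by $o(1)$ from the average of $\bar\mu(a\,\xi_x)$ over the face $x_1=N$. In cases (A) and (C), \eqref{eq:CS} for the bath moves allows us to replace $\xi_x$ there by its Gaussian mean at temperature $T(t)$. The error is at most $C\sqrt{N\bar D/n}\to0$.

In case (B), take $u,\kappa\in C_c^\infty(\bR)$ with $\kappa$ odd, nonzero and $p\,\kappa(p)\ge0$. Then
\[
 A\big(\kappa(p_N)u(\phi_N)\big)=p_N\kappa u'-(V'(\phi_N)-\la)\kappa'u-p_{N-1}\kappa u' .
\]
Multiply by $a(t)$ and integrate against $\bar\mu$. The left side tends to zero by \eqref{eq:stat}. The last term is $O(\sqrt{N\bar D})$ by \eqref{eq:odd}. The other two are bounded, and by \eqref{eq:CS} we may average them over the bath move. The average is $c(t)g_t(\phi_N)$, where $c(t)>0$ is the Gaussian mean of $\kappa'$ and
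\[
 g_t=T(t)u'-(V'-\la(t))u .
\]
This is a combination of three functions in $C_c^\infty$ with coefficients that are $C^1$ in time. So $\int a(t)c(t)\,\pi(g_t(\phi_0))\,d\Pi=0$ for all $a$ and $u$.

In all three cases we conclude that, given $t$ and after averaging over $\pi$, the variable read by the thermometer has density proportional to $e^{-W/T(t)}$. It is also a mixture of the densities proportional to $e^{-W/\sT}$. Uniqueness of the Laplace transform gives $\sT=T(t)$ almost surely.
\end{proof}

\section{Adiabatic transformations}\label{sec:ad}

We define the entropy of a Gibbs state $\pi$ at $(T,\la)$ by
\[
 \sigma(\pi)=\beta\pi(h_\la)+\psi(\beta,\la),\qquad\text{that is,}\qquad \pi(h_\la)=\cF(T,\la)+T\sigma(\pi).
\]
Gibbs states are tangent to the free energy, see \cite[Chapters 15--16]{G}. We prove the version we need, which keeps the gain coming from the kinetic energy.

\begin{prop}\label{prop:tan}
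If $\pi$ is a Gibbs state at $(T,\la)$, then for all $T'>0$ and $\la'$,
\begin{equation}\label{eq:tan}
 \cF(T',\la')+T'\sigma(\pi)\le\pi(h_\la)-(\la'-\la)\pi(\phi_0)-\frac12\Big(T'\log\frac{T'}T-T'+T\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $U_\la$ be the potential part of $\cH_\la$ on $\La_\ell$, and let $B\ge0$ be the sum of $J$ over the bonds that leave $\La_\ell$. Let $z_\ell(\beta,\la)$ and $z_\ell^B$ be the integrals of $e^{-\beta U_\la}$ and $e^{-\beta(U_\la+B)}$ over $\phi_{\La_\ell}$. The DLR equations and Jensen's inequality give
\begin{align*}
 \log z_\ell(\beta',\la')&\ge\log z_\ell^B+\pi\big(\beta U_\la-\beta'U_{\la'}\,\big|\,\phi_{\La_\ell^c}\big),\\
 \log z_\ell^B&\ge\log z_\ell(\beta,\la)-\beta\,\nu_{T,\la}(B).
\end{align*}
Here $\nu_{T,\la}$ acts on the variables in $\La_\ell$. By \eqref{eq:V}, the $\pi$-mean of $\nu_{T,\la}(B)$ is at most $C\eta\ell^d+C_\eta\ell^{d-1}$ for every $\eta>0$. Take expectations, divide by $\ell^d$ and let $\ell\to\infty$:
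\[
 \psi(\beta',\la')-\tfrac12\log(2\pi T')+\beta'\big(\pi(h_{\la'})-\tfrac T2\big)\ \ge\ \sigma(\pi)-\tfrac12\log(2\pi T)-\tfrac12 .
\]
Multiplying by $T'$ gives \eqref{eq:tan}.
\end{proof}

In the rest of this section we assume the hypotheses of Theorem \ref{thm:ad}. Along every trajectory
\begin{equation}\label{eq:power}
 \dot e_N(t)=-\dot\la(t)m_N(t),\qquad\text{and hence}\qquad \sup_t\fe(t)\le C\fe(0).
\end{equation}
Definition \ref{def:eq} and \eqref{eq:E} give $w_0/n\to s$ in $L^1(\mu_0)$.

The next proposition is a form of the second law. It rests on the phase space volume argument, see \cite{J}. It holds almost surely, and it ignores the energy that is lost in the limit $\pi^N\to\pi$.

\begin{prop}\label{prop:second}
For $\Pi$-almost every $\pi$ we have $\sigma(\pi)\ge s$.
\end{prop}

\begin{proof}
Fix $\eta>0$. We have $\rho_0=f_0e^{-w_0}$ and $\mu_0((\log f_0)_+)\le H_N(0)+1=o(n)$. So the event
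\[
 \mathcal G=\{\rho_0\le e^{-n(s-\eta)},\ e_N(0)\le\cE(s,\la(0))+1\}
\]
has probability tending to one. The isolated dynamics preserves Lebesgue measure. Thus the evolution of $\mathbf 1_{\mathcal G}\mu_0$ has density at most $e^{-n(s-\eta)}$ at all times. By \eqref{eq:power} it is supported in $\{\fe\le C_0\}$, with $C_0$ independent of $\eta$.

Fix arbitrary $\beta>0$, $\la$ and $\ell$. Let $W$ be $\beta\cH_\la$ on $\La_\ell$. The function $W_M=W\wedge M$ is bounded and continuous, and for large $M$
\[
 \int\exp\Big(-W_M-\eta\sum_{x\in\La_\ell}\fe_x\Big)d\omega_{\La_\ell}\le2Z_\ell .
\]
Up to $o(n)$, the quantity $n\ell^{-d}\pi^N(W_M)$ is the average of $\ell^d$ sums of translates of $W_M$, each over a family of disjoint cubes that covers all but $o(n)$ sites. By convexity of the exponential,
\[
 \int\exp\big(-n\ell^{-d}\pi^N(W_M)-\eta n\fe\big)d\omega\le e^{o(n)}(2Z_\ell)^{n/\ell^d}.
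\]
Put $b=s-(C_0+2)\eta-\ell^{-d}\log(2Z_\ell)$. By the exponential Chebyshev inequality, the probability that $\mathcal G$ occurs and $\ell^{-d}\pi^N(W_M)<b$ at time $t$ is at most $e^{-\eta n+o(n)}$. Hence, $\Pi$-almost surely,
\[
 \beta\pi(h_\la)\ge\ell^{-d}\pi(W_M)\ge b,
\]
where the first inequality uses $J\ge0$. Letting $\eta\to0$ and $\ell\to\infty$, we obtain $\beta\pi(h_\la)+\psi(\beta,\la)\ge s$. By continuity this holds almost surely for all $(\beta,\la)$ at once, in particular for the parameters of $\pi$.
\end{proof}

We can now prove the estimate that replaces smoothness of the thermodynamic functions. Write $\cE_t=\cE(s,\la(t))$.

\begin{prop}\label{prop:key}
For $\Pi$-almost every $(t,e,\pi)$ we have $e\ge\cE_t$. If moreover $e\le\cE_t+1$, then for all $\la'$
\begin{equation}\label{eq:key}
 \cE(s,\la')\le\cE_t-(\la'-\la(t))\,\pi(\phi_0)+C(e-\cE_t)^2 ,
\end{equation}
with a constant $C$ that does not depend on $\Pi$.
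\end{prop}

\begin{proof}
Let $\la=\la(t)$, let $T$ be the temperature of $\pi$, and put $T_*=\cT(s,\la)$ and $y=\sigma(\pi)-s\ge0$. By Theorem \ref{thm:gibbs} and \eqref{eq:tan} at $(T_*,\la)$,
\[
 e\ge\pi(h_\la)\ge\cF(T_*,\la)+T_*\sigma(\pi)=\cE_t+T_*y .
\]
So $e\ge\cE_t$ and $y\le C(e-\cE_t)$. On the other hand, \eqref{eq:E} gives
\[
 \pi(h_\la)=\cF(T,\la)+Ts+Ty\le\cE_t+Ty .
\]
Inserting this in \eqref{eq:tan}, we get for all $T'$ and $\la'$
\[
 \cF(T',\la')+T's\le\cE_t-(\la'-\la)\pi(\phi_0)+\Big[(T-T')y-\frac12\Big(T'\log\frac{T'}T-T'+T\Big)\Big].
\]
The bracket is largest at $T'=Te^{-2y}$, where it equals $Ty+\frac T2(e^{-2y}-1)\le Ty^2$. Finally $T\le C$, since $T/2-C\le\pi(h_\la)\le e$. Maximizing the left side over $T'$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ad}]
Extend $\la$ to a $C^2$ function on $[-1,1]$, so that $\cE_t$ is Lipschitz there. Let $\delta,h\in(0,1]$, and take $\la'=\la(t-h)$ in \eqref{eq:key}. For every limit point $\Pi$, almost surely on $\{e\le\cE_t+\delta\}$,
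\begin{equation}\label{eq:onesided}
 -\dot\la(t)\pi(\phi_0)\le j(t):=\frac{\cE_t-\cE_{t-h}}h+C\Big(h+\frac{\delta^2}h\Big).
\end{equation}
Put $\delta_N(t)=e_N(t)-\cE_t$ and
\[
 r_N=\int_0^1\big(-\dot\la(t)m_N(t)-j(t)\big)_+\mathbf 1_{\{\delta_N(t)\le\delta\}}\,dt .
\]
The integrand is bounded, and it is an upper semicontinuous function of $(t,e_N,m_N)$. By \eqref{eq:onesided}, $\bE r_N\to0$.

Suppose that $\delta_N\le\delta$ on $[t_0,t]$. Since $\cE_t$ is Lipschitz,
\[
 \int_{t_0}^t\frac{\cE_u-\cE_{u-h}}h\,du=\cE_t-\cE_{t_0}+O(h).
\]
Integrating \eqref{eq:power}, we find a constant $C_1\ge1$, independent of $\delta$ and $h$, such that
\[
 \delta_N(t)\le\delta_N(t_0)+r_N+C_1h+C_1(t-t_0)\frac{\delta^2}h .
\]
Choose $h=\delta/(4C_1)$, and let $t_*=1/(16C_1^2)$. If $t-t_0\le t_*$, the last two terms add up to at most $\delta/2$. So on the event $\{\delta_N(t_0)+r_N<\delta/2\}$ the continuous function $\delta_N$ cannot reach $\delta$ in $[t_0,t_0+t_*]\cap[0,1]$. Here $\delta$ is arbitrary and $t_*$ does not depend on it. Starting from $\delta_N(0)\to0$, a finite induction gives $\sup_t\delta_N(t)_+\to0$ in probability.

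Since $e\ge\cE_t$ under every limit point, $\int_0^1\delta_N(t)_-\,dt\to0$ in probability. By \eqref{eq:power}, the supremum norm and the Lipschitz constant of $\delta_N$ are at most $C\fe(0)$. This variable is uniformly integrable by Definition \ref{def:eq}. Hence $\sup_t|\delta_N(t)|\to0$ in probability and in $L^1$, which is \eqref{eq:ad1}.

Finally, $\frac1n\int\rho_0\log\rho_0=\frac1nH_N(0)-\frac1n\mu_0(w_0)\to-s$. Put $\beta_t=1/\cT(s,\la(t))$. By \eqref{eq:gibbsent},
\[
 \frac1nH(\mu_t|\nu_{\cT(s,\la(t)),\la(t)})\le-s+\beta_t\,\mu_t(e_N)+\psi_N(\beta_t,\la(t))+o(1).
\]
By \eqref{eq:ad1} and \eqref{eq:E} the right side tends to zero uniformly in $t$.
\end{proof}

\section{Contact with a heat bath}\label{sec:bath}

Now Theorem \ref{thm:gibbs} fixes the temperature. What remains is the energy carried by exceptional sites, and this is controlled by the relative entropy. We work along a subsequence with $\Pi_N\to\Pi$, and put $\mathfrak h(t)=\limsup_NH_N(t)/n$.

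\begin{prop}\label{prop:tail}
For every $t$,
\[
 \lim_{M\to\infty}\limsup_{N\to\infty}\mu_t\big(\pi^N((\fe_0-M)_+)\big)\le2T(t)\,\mathfrak h(t).
\]
\end{prop}

\begin{proof}
Apply \eqref{eq:entin} to $F=\frac\beta2\sum_x(\fe_x-M)_+$. We have $\nu_t(e^F)=Z_N^M/Z_N$, where $Z_N^M=\int e^{F-\beta\cH_\la}d\omega$. Cutting into cubes gives $\limsup_Nn^{-1}\log Z_N^M\le\ell^{-d}\log Z_\ell^M$. By dominated convergence $Z_\ell^M\to Z_\ell$ as $M\to\infty$. So the limit in the statement is at most $2T(t)(\mathfrak h(t)+\psi_\ell-\psi)$. Let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bath}]
We have
\[
 \frac1n\partial_tw_t=\dot\beta e_N-\beta\dot\la m_N+\frac d{dt}\psi_N(\beta(t),\la(t)).
\]
Insert this and \eqref{eq:split} in \eqref{eq:prod}, and let $N\to\infty$ and then $M\to\infty$. By Proposition \ref{prop:tail} and Fatou's lemma,
\begin{multline}\label{eq:gron}
 \mathfrak h(t)\le\psi(\beta(t),\la(t))-\psi(\beta(0),\la(0))\\
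 +\int_{\{u\le t\}}\big[\dot\beta\,\pi(h_\la)-\beta\dot\la\,\pi(\phi_0)\big]\Pi(du,de,d\pi)+C\int_0^t\mathfrak h(u)\,du .
\end{multline}
By Theorem \ref{thm:gibbs}, $\pi$ is a Gibbs state at $(T(u),\la(u))$. By \eqref{eq:tan}, the Lipschitz function
\[
 u'\mapsto\psi(\beta(u'),\la(u'))+\beta(u')\pi(h_{\la(u')})
\]
has a minimum at $u'=u$. So for almost every $u$ the bracket in \eqref{eq:gron} equals $-\frac d{du}\psi(\beta(u),\la(u))$. The time marginal of $\Pi$ is Lebesgue measure, so only the last term of \eqref{eq:gron} survives. Since $\mathfrak h$ is bounded, Gronwall's lemma gives $\mathfrak h=0$.

The subsequence was arbitrary, so $H_N(t)/n\to0$ for every $t$. Applying \eqref{eq:prod} from time $t$ gives $H_N(t')\le H_N(t)+Cn(t'-t)$ for $t'\ge t$. Hence the convergence is uniform.
\end{proof}

\section{Thermodynamic consequences}\label{sec:thermo}

\subsection{Heat and the Clausius equality}
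The work done on the system and the heat it receives, per particle, are
\[
 W_N=-\int_0^1\dot\la(t)m_N(t)\,dt,\qquad Q_N=e_N(1)-e_N(0)-W_N .
\]
Thus $nQ_N$ is the sum of the changes of kinetic energy in all the bath moves, and $Q_N=0$ for the isolated system. Our energy includes the potential energy $-\la m_N$ of the load. For this reason $W_N$ differs from $\int\la\,dm_N$, the work used in \cite{DO}, by the increment of $\la m_N$. The heat is the same in both conventions.

\begin{cor}\label{cor:clausius}
Let the system be in contact with the bath. Let $\mu_0$ be in an equilibrium state $(s_0,\la(0))$ with temperature $T(0)$, and let $(T(1),\la(1))$ be regular, with entropy $s_1$. Suppose that $(T(t),\la(t))$ is regular for almost every $t$ with $\dot T(t)\ne0$. Then $\mu_1$ is in the equilibrium state $(s_1,\la(1))$, and in $L^1$
\begin{align*}
 W_N&\to\cF(T(1),\la(1))-\cF(T(0),\la(0))+\int_0^1S(T,\la)\,\dot T\,dt,\\
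 Q_N&\to T(1)s_1-T(0)s_0-\int_0^1S(T,\la)\,\dot T\,dt .
\end{align*}
In particular $Q_N\to T(s_1-s_0)$ if $T$ is constant.
\end{cor}

The limit of $Q_N$ is $\int T\,dS$, integrated by parts.

\begin{proof}
The statement about $\mu_1$ follows from Theorem \ref{thm:bath} and the remark after Definition \ref{def:eq}. By \eqref{eq:tan}, for $\Pi$-almost every $(t,e,\pi)$ the function
\[
 u\mapsto\cF(T(u),\la(u))+T(u)\sigma(\pi)+\la(u)\pi(\phi_0)
\]
has a maximum at $u=t$, and $\sigma(\pi)=S(T(t),\la(t))$ if this point is regular. Therefore, almost surely,
\[
 -\dot\la\,\pi(\phi_0)=\frac d{dt}\cF(T,\la)+S(T,\la)\,\dot T,
\]
where the last term is zero if $\dot T=0$. The right side is a bounded deterministic function $j(t)$. Approximating it in $L^1(dt)$ by continuous functions, we get $\bar\mu(|\dot\la m_N+j|)\to0$. This gives the limit of $W_N$. The limit of $Q_N$ follows, since $e_N\to\cF+Ts$ at both ends.
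\end{proof}

\subsection{The Carnot cycle}
Let $T_h>T_c$ and $s_1<s_2$, and let $\la_1,\dots,\la_4$ satisfy
\[
 \cT(s_1,\la_1)=\cT(s_2,\la_2)=T_h,\qquad \cT(s_2,\la_3)=\cT(s_1,\la_4)=T_c .
\]
We run the dynamics \eqref{eq:L} in four stages, each for one unit of macroscopic time. The parameter goes from $\la_1$ to $\la_2$ with the bath at $T_h$, then to $\la_3$ in isolation, then to $\la_4$ with the bath at $T_c$, and back to $\la_1$ in isolation. Call $Q_N^h$ and $Q_N^c$ the heat received in the first and third stages, and $W_N^{\rm tot}$ the total work.

\begin{thm}\label{thm:carnot}
Suppose that $(T_h,\la_2)$ and $(T_c,\la_4)$ are regular, and that the system starts in the equilibrium state $(s_1,\la_1)$. Then it ends in the same equilibrium state, and in $L^1$
\[
 Q_N^h\to T_h(s_2-s_1),\qquad Q_N^c\to-T_c(s_2-s_1),\qquad -W_N^{\rm tot}\to(T_h-T_c)(s_2-s_1).
\]
In particular the efficiency $-W_N^{\rm tot}/Q_N^h$ converges in probability to $1-T_c/T_h$.
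\end{thm}

\begin{proof}
Apply Corollary \ref{cor:clausius} and Theorem \ref{thm:ad} alternately. The system passes through the equilibrium states $(s_2,\la_2)$, $(s_2,\la_3)$, $(s_1,\la_4)$ and $(s_1,\la_1)$. The corollary gives the two heats. The total change of energy $W_N^{\rm tot}+Q_N^h+Q_N^c$ tends to zero.
\end{proof}

Regularity is required only at the two points where the bath is removed. At a point with latent heat, the values of $T$ and $\la$ would not determine the entropy of the next adiabat.

Such cycles exist for every chain of type (B) that is not harmonic. Indeed $\cF$ is then smooth, and $\partial_\la S=\partial_Tm$, where $m=-\partial_\la\cF$ is the mean length of a spring. If $V'(a)=\la$, Laplace's method gives $m=a-TV'''(a)/(2V''(a)^2)+o(T)$ as $T\to0$. So $\partial_\la S\ne0$ somewhere, and near such a point $(T,S)$ are coordinates.

\subsection{The time scale}
We finish by showing that, for the isolated chain, the condition $\theta_N/N^2\to\infty$ in (A) and (B) cannot be weakened.

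\begin{prop}
Consider the isolated chain, with or without collisions, with $\eps_N=1$, $\theta_N\le CN^2$ and $\la(1)\ne\la(0)$. If $\mu_0$ is in the equilibrium state $(s,\la(0))$, then $\mu_1$ is not in the equilibrium state $(s,\la(1))$.
\end{prop}

\begin{proof}
The bounds \eqref{eq:gibbsent}, \eqref{eq:odd} and $\mu_t(\fe)\le C$ hold on any time scale. Suppose that $\mu_1$ is in the state $(s,\la(1))$. Then $\frac1N\int\rho_t\log\rho_t\to-s$ for $t=0$ and $t=1$, so $\theta_N\bar D=o(N)$. Let
\[
 Y=\frac1{N^2}\sum_xq_x=\frac1N\sum_x\Big(1-\frac{x-1}N\Big)\phi_x .
\]
By \eqref{eq:odd},
\[
 |\mu_1(Y)-\mu_0(Y)|=\frac{\theta_N}{N^2}\Big|\sum_x\bar\mu(p_x)\Big|\le C\,\frac{\sqrt{\theta_N}}N\sqrt{\frac{\theta_N\bar D}N}\to0 .
\]
The Gibbs measures of the chain are products. So \eqref{eq:entin} gives $\mu_t(Y)\to m_t/2$ for $t=0,1$, where $m_t=-\partial_\la\cF$ at $(\cT(s,\la(t)),\la(t))$. Thus $\cF$ has the same gradient $(-s,-m_0)$ at two different points. This is impossible, because the free energy of the chain is strictly concave.
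\end{proof}

\end{document}
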